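\documentclass[12pt,oneside]{book}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\chap}[1]{\chapter*{#1}\markboth{}{#1}\addcontentsline{toc}{chapter}{#1}}

\begin{document}

\begin{titlepage}
{\Huge\bf\begin{center}
WHAT CAN BE PROVED\\ ABOUT PROGRAM SIZE
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}}\vfill
\end{titlepage}

\chapter*{Preface}

In {\it The Limits of Mathematics\/} \cite{limits}, Chaitin proves two incompleteness theorems about a sound formal axiomatic system generated by an $N$-bit program. The system cannot show that any specific object has complexity above $N+c$, and it cannot settle more than $N+c'$ bits of the halting probability $\Omega$.

The first theorem concerns one kind of assertion, a lower bound on one complexity $H(x)$. Here we treat an arbitrary relation among the complexities $H(x_1),\ldots,H(x_k)$ of specific objects. We determine which such relations are provable, up to an error that does not depend on the objects. {\it They are the relations that stay true when the universal machine is given any oracle.}

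More precisely, whatever an $N$-bit system proves about these complexities holds relative to every oracle, with an error of $N+c$ bits in one direction and $O(\log Nk)$ bits in the other. Conversely, one fixed system proves every relation that holds relative to all oracles with $O(1+\log k)$ bits to spare. Errors of $N$ and of $\log k$ are both unavoidable. Each of Chaitin's two theorems follows by choosing a particular oracle.

We also strengthen the two theorems separately. An $N$-bit system cannot exclude any interval of a certain constant length between $N$ and the true value of $H(x)$. And it can determine only $N+c$ of the zeros of $\Omega$ even if, for each bit, it is told all the preceding bits for free.

The results hold for Chaitin's LISP machine and for his measure of the size of a formal system by unending computations. Our constants depend only on the machine. We do not evaluate them, so we make no claim to lower his numerical values 2359 and 7581. The improvement is in what the theorems say.

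\tableofcontents

\chap{From the Berry Paradox to Oracles}

Why can't a formal system prove that $x$ is complex? Because a short program searches through its theorems, and the system cannot rule out that this program prints $x$. As far as the system can tell, the machine might know $x$ already.

Now suppose we want the system to be unable to rule out that $x$ is simple {\it while $y$ remains complex.} This is harder. The system might prove that if $x$ has a short program, then so does at least one of several other objects. We must show that it can prove this only when knowing $x$ really does make one of those objects simple.

There are two steps. A Berry argument shows that all the consequences the system promises can be honored with a small supply of short programs. Otherwise we could bring about their hypotheses and make the system wrong. Then a greedy algorithm, which has the oracle, honors these promises one at a time as they are proved.

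\section*{Earlier work}

The closest work is that of Bienvenu, Romashchenko, Shen, Taveneaux and Vermeeren \cite{axiomatic}, who add lower bounds on plain complexity to Peano arithmetic as axioms. They show that the true bounds at level $n$ yield no bound at level $n+c$, and that one well-chosen bound at level $n$ yields all true bounds at level $n-c$. They also show that randomly chosen bounds are, with high probability, independent and of no use for proving a fixed sentence. Our results give a criterion that applies to every relation and to each individual tuple of objects.

Epstein \cite{epstein} shows that a table of many exact complexities has large mutual information with the halting problem. Beigel et al.\ \cite{beigel} show that an enumerable list of candidates for the plain complexity of an $n$-bit string must have $\Omega(n)$ entries in the worst case. Our Theorem 3 concerns candidates that are eliminated by enumeration, and it holds for every object. Tadaki \cite{tadaki} shows that an error-free predictor cannot predict infinitely many bits of $\Omega$ from their predecessors, provided that it halts on every initial segment. A search for a proof need not halt, and our Theorem 4 treats that case.

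Several ingredients are borrowed. The upper half of Theorem 1, taken alone, is in essence the flexibility argument of Kripke \cite{kripke}; see also the introduction of \cite{axiomatic}. Passing from one tuple to all tuples that obey the same complexity bounds is a device of Romashchenko, Shen and Vereshchagin \cite{rsv}, where it costs an error logarithmic in the size of the objects. Offering a short program and waiting for an opponent to pay more is a standard game technique \cite{games}. Lemma 1 is the primal-dual covering argument of Bar-Yehuda and Even \cite{bye}; see \cite{bn} for its on-line uses. Tests that follow the lower approximations to $\Omega$ appear in Ku\v{c}era and Slaman \cite{ks}.

\chap{Machines, Oracles and Claims}

Let $U$ be the self-delimiting universal machine of \cite{limits}. It reads its program one bit at a time, on demand, and a suitable prefix makes it simulate any other machine of this kind. Nothing else about $U$ will matter. An {\it object\/} is an S-expression; numbers, bit strings and tuples are coded as objects. $H(x)$ is the size in bits of the smallest program with value $x$. Logarithms are to base two.

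Give $U$ one more primitive, which consults an infinite bit sequence $A$. The resulting complexity is $H^A(x)$. If $A$ just codes a finite object $z$, we write $H(x\mid z)$. Constants in $O(1)$ never depend on $A$.

A {\it weight\/} is a nonnegative real function $\mu$ on objects, with total $\|\mu\|=\sum_x\mu(x)$. An algorithm {\it builds\/} a weight if it starts from zero and makes successive rational increases, the weight being the limit. We use three standard facts \cite{ait,dh}.

\begin{itemize}
\item {\it Kraft inequality.} The weights $2^{-H}$ and $2^{-H^A}$ have total at most 1.

\item {\it Coding theorem.} If an algorithm with oracle $A$ and input $w$ builds a weight $\mu$ with $\|\mu\|\le1$, then
\[
 H^A(x)\le-\log\mu(x)+H^A(w)+O(1).
\]
The constant depends only on the algorithm. The same holds without an oracle. The bound on the total is needed only for the $A$ and $w$ in question, since the algorithm can be stopped before its total exceeds 1.

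\item {\it Randomness of $\Omega$.} The first $n$ bits $\Omega_n$ of $\Omega$ satisfy $H(\Omega_n)\ge n-O(1)$. If $V_1,V_2,\ldots$ are uniformly enumerable open sets of bit sequences and $V_e$ has measure at most $2^{-e}$, then $\Omega$ lies outside some $V_e$.
\end{itemize}

A {\it claim\/} is an assertion
\[
 R(H(x_1),\ldots,H(x_k)),
\]
where $x_1,\ldots,x_k$ are distinct specific objects and $R$ is a primitive recursive relation on natural numbers. Since a pair is an object, claims can also speak of joint complexity and mutual information. We fix a notation for claims and for assertions about bits of $\Omega$.

A {\it formal system\/} $T$ is an r.e.\ set of assertions, called its theorems. It is {\it sound\/} if they are all true. A {\it program for\/} $T$ is a string $t$ such that $U$ reads all of $t$, never asks for more, and displays exactly the theorems of $T$. The computation need not halt, and it need not signal that it has finished reading. If $|t|=N$ we call $T$ an {\it $N$-bit system.}

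\chap{Outline of the Results}

Throughout, $c$ is a sufficiently large constant depending only on the machine and the notation. Vectors $v=(v_1,\ldots,v_k)$ have natural-number entries.

First, whatever is provable relativizes.

\begin{theorem}
Let $t$ be an $N$-bit program for a sound system that proves $R(H(x_1),\ldots,H(x_k))$, and let $j=\lceil\log k\rceil$. For every oracle $A$ there is a vector $v$ satisfying $R$ with
\[
 H^A(x_i)-d-c\;\le\;v_i\;\le\;H^A(x_i)+N+c\qquad(1\le i\le k),
\]
where
\[
 d=\min\bigl\{\,j+H^A(t,j),\;\;2j+\lceil6\log(N+j+2)\rceil\,\bigr\}.
\]
\end{theorem}

Put another way, the system cannot refute that the $k$ complexities lie simultaneously in these $k$ intervals, whichever oracle we choose.

Next, whatever relativizes is provable.

\begin{theorem}
There is a sound system $T_0$ with the following property. Let $j=\lceil\log k\rceil$. Suppose that, for every oracle $A$, the relation $R$ holds at every $v$ with
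\[
 H^A(x_i)-c\;\le\;v_i\;\le\;H^A(x_i)+j+2\log(j+1)+c\qquad(1\le i\le k).
\]
Then $T_0$ proves $R(H(x_1),\ldots,H(x_k))$.
\end{theorem}

Together the two theorems say that, up to these errors, no sound system knows more about the complexities of specific objects than $T_0$ does.

\begin{corollary}
If a sound $N$-bit system proves $R(H(x_1),\ldots,H(x_k))$, then $T_0$ proves that $R$ holds at some $v$ with
\[
 H(x_i)-3j-\lceil8\log(N+j+2)\rceil-2c-1\;\le\;v_i\;\le\;H(x_i)+N+2c .
\]
\end{corollary}

\begin{proof}
Let $R'(u)$ be this assertion with $u_i$ in place of $H(x_i)$. If $u$ lies in the intervals of Theorem 2 for an oracle $A$, then the vector $v$ that Theorem 1 gives for $A$ witnesses $R'(u)$. Apply Theorem 2 to $R'$.
\end{proof}

For a single object the width of the interval need not depend on the system.

\begin{theorem}
If $N\le m\le H(x)$, then no sound $N$-bit system proves a claim about $H(x)$ alone that excludes all of the values $m,m+1,\ldots,m+c$.
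\end{theorem}

The case $m=N$ is Chaitin's first theorem. Then we turn to $\Omega$.

\begin{theorem}
For a sound $N$-bit system there are at most $N+c$ initial segments $\tau$ of $\Omega$ for which it proves ``if $\Omega$ begins with $\tau$, then the next bit is 0.''
\end{theorem}

The restriction to zeros is necessary. If the bit after $\tau$ is 1, a finite computation shows that $\Omega>0.\tau1$. So one fixed system determines every 1 from the bits before it.

Finally, the errors in Theorem 1 cannot be removed.

\begin{theorem}
\begin{itemize}
\item[(a)] For infinitely many $N$, the upper error in Theorem 1 must be at least $N-O(1)$, even if $k=1$ and the lower bound is dropped.
\item[(b)] There is a sound system $T_1$ such that, whenever $u\ge0$ and $j>u+c$, there are a $j$-bit string $z$ and a claim proved by $T_1$ about the $2^j$ strings of $j$ bits with the following property. If $v$ satisfies the claim and $v(y)\le H(y\mid z)+u$ for all $y$, then
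\[
 v(y)\le H(y\mid z)-(j-u-c)\quad\mbox{for some }y.
\]
\end{itemize}
\end{theorem}

In (b) the system is fixed and $z$ determines $j$. So Theorem 1 gives $u=O(1)$ and $d=\log k+O(1)$, which is exact to within a constant.

\section*{Three choices of oracle}

Suppose a sound $N$-bit system proves $H(x)>m$. Take $x$ as the oracle. Since $H(x\mid x)=O(1)$, Theorem 1 gives $m<N+O(1)$. This is the first theorem of \cite{limits}.

Suppose instead that it determines $b$ scattered bits of $\Omega$, the last in position $n$. A fixed prefix turns its program into one for a system that makes the following claim for each finite set of bits so determined: some $n$-bit string agreeing with these bits has complexity at least $n-O(1)$. The new system is sound, because $\Omega_n$ is such a string. Take the list of the $b$ positions and values as the oracle. Relative to it, all the strings in the claim have complexity at most $n-b+O(1)$. Theorem 1 gives
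\[
 n-O(1)\le n-b+N+O(1),
\]
so $b\le N+O(1)$. This is the second theorem of \cite{limits}. Here it matters that the upper error does not grow with $k$.

Lastly, adopt ``$H(y)\ge m$'' as a new axiom, and ask what lower bound on $H(x)$ follows from it. Chaitin's theorem, applied to the enlarged system, allows as much as $N+H(y,m)+O(1)$. Apply Theorem 1 instead to the claim ``if $H(y)\ge m$ then $H(x)>a$,'' with oracle $x$. We find that
\[
 m\le H(y\mid x)-6\log(N+3)-O(1)\quad\mbox{implies}\quad a<N+O(1).
\]
Thus the axiom leaves the original limit in place, however many bits it contains, provided that it would still be true with a small margin if $x$ were known.

\chap{How to Meet Targets as They Arrive}

A {\it target\/} is an integer-valued function $a$ on a finite nonempty set of objects. Its {\it size\/} is the number of these objects. A weight $\mu$ {\it meets\/} $a$ if $\mu(x)\ge2^{-a(x)}$ for at least one $x$ in the domain of $a$.

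A {\it step\/} is a pair $(a,y)$ consisting of a target and a positive rational. It adds $y$ to the {\it load\/} of every object in the domain of $a$. Loads start at zero. A finite sequence of steps is a {\it packing\/} if, immediately after each step $(a,y)$, every $x$ in the domain of $a$ has load at most $2^{-a(x)}$. The {\it value\/} of a sequence of steps is the sum of its increments $y$.

Deleting steps from a packing, or decreasing its increments, leaves a packing. If all targets have size at most $k$, the total load is at most $k$ times the value.

\begin{lemma}
If a weight $\nu$ meets the target of every step of a packing, then the value of the packing is at most $\|\nu\|$.
\end{lemma}

\begin{proof}
Assign each step $(a,y)$ to an object $x$ with $\nu(x)\ge2^{-a(x)}$. Fix $x$, and let $(a,y)$ be the last step assigned to it. The increments assigned to $x$ add up to at most the load of $x$ just after that step. This load is at most $2^{-a(x)}\le\nu(x)$. Sum over $x$.
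\end{proof}

The {\it greedy algorithm\/} receives targets one at a time and maintains a packing. If the load already meets the new target $a$, it does nothing. Otherwise it appends the step $(a,y)$ with
\[
 y=\min_x\bigl(2^{-a(x)}-\mathrm{load}(x)\bigr),
\]
the minimum being over the domain of $a$. In either case the load meets $a$ from then on.

\chap{How to Run All Formal Systems at Once}

A {\it box\/} is a pair $(a,b)$ of targets with the same domain, called its lower and upper ends. A claim about exactly these objects {\it refutes\/} the box if its relation is false at every $v$ with $a\le v\le b$. This is decidable. A system refutes a box if one of its theorems does. We use soundness in the following form:
\begin{quote}
$(*)$ If a true claim refutes $(a,b)$, and $H(x)\le b(x)$ throughout the domain, then $H(x)<a(x)$ for some $x$ in the domain.
\end{quote}

For a finite family $\mathcal B$ of boxes, let $w_{\mathcal B}(x)$ be the largest value of $2^{-b(x)}$ among the boxes $(a,b)\in\mathcal B$ whose domain contains $x$, or 0 if there are none. Given a positive integer $e$, call $\mathcal B$ {\it $n$-light\/} if
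\[
 \|w_{\mathcal B}\|\le2^{-n-e}.
\]
Steps are {\it over\/} $\mathcal B$ if their targets are lower ends of boxes in $\mathcal B$. Put
\[
 r(n,j)=(n+j+2)^3,\qquad\mbox{so that}\qquad
 \sum_{n,j\ge0}\frac1{r(n,j)}=\sum_{s\ge2}\frac{s-1}{s^3}<1 .
\]

Here is the form of the Berry paradox that we need.

\begin{lemma}
There are a constant $e$ and an algorithm that, given $n$ and $j$, builds by finitely many increases a weight $g_{n,j}$ of total at most $2^{j+2}r(n,j)$, such that the following holds. Let $\mathcal B$ be an $N$-light family of boxes refuted by a sound $N$-bit system.
\begin{itemize}
\item[(i)] Every packing over $\mathcal B$ has value at most 1.
\item[(ii)] If the boxes have size at most $2^j$ and $g_{N,j}$ meets none of their lower ends, then every packing over $\mathcal B$ has value less than $2r(N,j)2^{-N}$.
\end{itemize}
\end{lemma}

\begin{proof}
We describe an algorithm with input $e$, and choose $e$ afterwards.

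{\it The tree of runs.} We run $U$ on all tapes at once. At each moment there is a finite prefix-free set of strings, called {\it nodes.} Node $p$ holds a run of $U$ that has read exactly $p$, together with the theorems displayed so far. Initially the only node is the empty string. When the run at $p$ asks for a bit, $p$ is replaced by $p0$ and $p1$. A run that has halted idles. A node may be {\it frozen,} which suspends its run. At every moment the sum of $2^{-|p|}$ over the nodes is at most 1.

{\it The moves.} We maintain a weight $\mu$, initially zero, and packings $G_{n,j}$, initially empty. A move available to a node of length $n$ consists of an $n$-light family $\mathcal B$ of boxes refuted by the claims it has displayed, together with one of the following.
\begin{itemize}
\item[(I)] A packing over $\mathcal B$ of value greater than 1.
\item[(II)] A number $j$ such that all boxes in $\mathcal B$ have size at most $2^j$, and a sequence of steps over $\mathcal B$, of value exactly $r(n,j)2^{-n}$, that gives a packing when appended to $G_{n,j}$.
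\end{itemize}
Availability is decidable. Fix an effective list of all candidate moves.

At stage $s$, each unfrozen node in turn inspects the first $s$ candidates. If none is available, it advances its run by one step. Otherwise it makes the first available move: it adds $2^ew_{\mathcal B}$ to $\mu$, appends the steps to $G_{n,j}$ in case (II), and freezes. Meanwhile we enumerate all halting programs. The move is {\it paid,} and the node is unfrozen, once we have found for every $(a,b)\in\mathcal B$ an object $x$ with $H(x)<a(x)$.

{\it The cost.} A move at a node of length $n$ increases $\|\mu\|$ by at most $2^{-n}$. At any moment the unpaid moves belong to distinct current nodes, so together they contribute at most 1.

The weight $2^{-H}$ meets every target in a paid move. By Lemma 1, a move of type (I) is therefore never paid. For the same reason, the steps of $G_{n,j}$ that come from paid moves have value at most 1. So there are at most $2^n/r(n,j)$ paid moves with parameters $n,j$, and
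\begin{equation}\label{paid}
 \sum_{\mathrm{paid\ moves}}2^{-n}\;\le\;\sum_{n,j}\frac1{r(n,j)}\;<\;1 .
\end{equation}
Hence $\|\mu\|\le2$. Apply the coding theorem to $\mu/2$. For every box $(a,b)$ used in any move, and every $x$ in its domain,
\[
 H(x)\le b(x)-e+2\log e+O(1).
\]
The last constant does not depend on $e$. Fix $e$ so large that this implies $H(x)\le b(x)$.

{\it The weights $g_{n,j}$.} At any moment there are at most $2^n$ unpaid moves at nodes of length $n$. So the value of $G_{n,j}$ never exceeds $1+r(n,j)\le2r(n,j)$. Each extension adds the same positive amount to this value, so there are finitely many extensions. Let $g_{n,j}$ be twice the final load of $G_{n,j}$. Its total is at most $2\cdot2^j\cdot2r(n,j)$, as required.

{\it A sound run.} Let $t$ be an $N$-bit program for a sound system. By $(*)$ and the choice of $e$, every move made at a prefix of $t$ is eventually paid. By (\ref{paid}) there are finitely many such moves. So $t$ becomes a node, and from some stage on it advances at every stage and makes no move. Consequently no move is available to $t$ at all late stages.

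Eventually this node has displayed claims that refute all of the given family $\mathcal B$. A packing violating (i) would then be a move of type (I) that stays available. This proves (i).

Suppose a packing violates (ii). Multiply its increments by a factor of at most $1/2$ so that its value becomes $r(N,j)2^{-N}$. Just after a step $(a,y)$, its load at each $x$ in the domain of $a$ is now at most $2^{-a(x)}/2$. The load of $G_{N,j}$ at that $x$ is always at most $g_{N,j}(x)/2<2^{-a(x)}/2$. So these steps can be appended to $G_{N,j}$ at any time. They form a move of type (II) that stays available, a contradiction.
\end{proof}

\chap{Whatever Is Provable Relativizes}

We now prove Theorem 1. From here on, lightness refers to the constant $e$ of Lemma 2. Call a box $(a,b)$ {\it high\/} if it has size at most $2^j$ and
\[
 b(x)\ge H^A(x)+N+e
\]
throughout its domain. Given $A$, $N$ and $j$, the high boxes can be enumerated. By the Kraft inequality, every finite family of high boxes is $N$-light.

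We show that every high box $(a,b)$ refuted by our system has an object $x$ with
\begin{equation}\label{low}
 H^A(x)\le a(x)+d+O(1).
\end{equation}
We treat the two terms in the definition of $d$ separately.

{\it The first term.} With oracle $A$ and input $(t,j)$, enumerate the high boxes that the system refutes, and feed their lower ends to the greedy algorithm. By Lemma 2(i) the value of its packing never exceeds 1. So the total load never exceeds $2^j$. The load meets each lower end $a$. The coding theorem, applied to the load divided by $2^j$, gives an $x$ in the domain of $a$ with
\[
 H^A(x)\le a(x)+j+H^A(t,j)+O(1).
\]

{\it The second term.} Now the input is only $(N,j)$. Since we do not know $t$, we serve all $2^N$ strings $t'$ of length $N$ together. Write $r=r(N,j)$ and $g=g_{N,j}$, and run the algorithm that builds $g$. At a given moment, call a target {\it open\/} if the part of $g$ built so far does not meet it. Call a step open if its target is. A target that ceases to be open never becomes open again.

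Run $U$ on each $t'$, abandoning the run if it asks for more than $N$ bits. Enumerate the pairs consisting of a string $t'$ and a high box $(a,b)$ refuted by its run, and visit each pair infinitely often.

We maintain a single packing, each step of which is owned by one string $t'$. On a visit we append a step $(a,y)$ owned by $t'$, with $y$ as large as these two rules permit:
\begin{itemize}
\item the result is a packing;
\item the open steps owned by $t'$ have value at most $2r2^{-N}$.
\end{itemize}
If no positive $y$ is permitted, we append nothing.

At every moment the open steps have value at most $2^N\cdot2r2^{-N}=2r$. By Lemma 1 the other steps have value at most $\|g\|\le2^{j+2}r$. So the whole packing has value at most $2^{j+3}r$, and the total load is at most $2^{2j+3}r$. This bound does not require any $t'$ to be sound.

Now let $(a,b)$ be a high box refuted by the sound run $t$. Consider a visit to this pair after the last increase of $g$. We claim that the load meets $a$ after the visit. If it does not, the first rule would have allowed a larger increment. So the second rule is what prevented it, and the open steps owned by $t$ have value exactly $2r2^{-N}$. But these steps form a packing over an $N$-light family of boxes of size at most $2^j$. Our system refutes these boxes, and $g$ meets none of their lower ends. This contradicts Lemma 2(ii).

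Since $\sum1/r(n,j)<1$, we have $H^A(N,j)\le\log r+O(1)$. The coding theorem, applied to the load divided by $2^{2j+3}r$, now gives an $x$ with
\[
 H^A(x)\le a(x)+2j+2\log r+O(1).
\]
As $2\log r=6\log(N+j+2)$, this completes the proof of (\ref{low}).

{\it Conclusion.} Take an integer $c$ larger than $e$ and larger than the constant in (\ref{low}). If the theorem failed, the system would refute the box
\[
 a(x_i)=H^A(x_i)-d-c,\qquad b(x_i)=H^A(x_i)+N+c .
\]
This box is high. So (\ref{low}) would give $H^A(x_i)<H^A(x_i)$ for some $i$. \qed

\chap{Whatever Relativizes Is Provable}

We now prove Theorem 2. Regard an oracle as a set of pairs $(x,n)$, with $x$ an object and $n$ a natural number. Call $A$ {\it admissible\/} if
\[
 \sum_{(x,n)\in A}2^{-n}\le2 .
\]
By the coding theorem there is a constant $c_0$ such that $H^A(x)\le n+c_0$ whenever $A$ is admissible and contains $(x,n)$.

Let $f$ be a positive integer to be chosen below, and put
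\[
 D=j+\lceil2\log(j+1)\rceil+f .
\]
Let $v$ be a function from a nonempty set of at most $2^j$ objects to the natural numbers. Call $v$ {\it $j$-impossible\/} if every admissible $A$ that contains all the pairs $(x,v(x))$ satisfies
\[
 H^A(x)<v(x)-D\quad\mbox{for some $x$ in the domain of $v$.}
\]
This property is r.e., uniformly in $j$ and $f$. Indeed, it says that the space of oracles is covered by three enumerable open sets: the inadmissible oracles, those that omit one of the pairs, and those that give some $x$ so short a program. By compactness, a cover can be recognized at a finite stage.

{\it The true complexities are never impossible.} With input $(j,f)$ and no oracle, enumerate the $j$-impossible functions $v$ that satisfy $v(x)\ge H(x)$ throughout their domains. Feed the targets $v-D$ to the greedy algorithm.

At any moment, let $A$ be the finite set of all pairs $(x,v(x))$ from the functions received so far. It is admissible, because
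\[
 \sum_x\sum_{n\ge H(x)}2^{-n}\le2 .
\]
By the definition of impossibility, the weight $2^{-H^A}$ meets every target received so far. By Lemma 1 the packing has value at most 1, so its total load is at most $2^j$.

The load meets each target $v-D$. By the coding theorem, each enumerated $v$ therefore has an $x$ with
\begin{align*}
 H(x)&\le v(x)-D+j+H(j,f)+O(1)\\
     &\le v(x)-f+2\log f+O(1).
\end{align*}
Fix $f$ so large that this implies $H(x)<v(x)$. If a restriction of $H$ were $j$-impossible, it would be one of the enumerated functions, and we would get $H(x)<H(x)$. So no restriction of $H$ is $j$-impossible.

{\it The system.} Let $T_0$ display the claim $R(H(x_1),\ldots,H(x_k))$ whenever it finds upper bounds $n_i\ge H(x_i)$ such that every $v\le(n_1,\ldots,n_k)$ violating $R$ is $j$-impossible, where $j=\lceil\log k\rceil$. This is an r.e.\ set of claims. By the preceding paragraph it is sound.

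Suppose $v$ is not $j$-impossible. Then some admissible $A$ containing its pairs satisfies
\[
 H^A(x_i)-c_0\le v_i\le H^A(x_i)+D\qquad(1\le i\le k).
\]
If $c\ge\max(c_0,f+1)$, the hypothesis of the theorem gives $R(v)$. So every $v$ violating $R$ is $j$-impossible, and $T_0$ displays the claim. \qed

\chap{A Single Object}

We now prove Theorem 3. Use the tree of runs again, with a new parameter $e$ and a new weight $\mu$. Let each run also list, one at a time, all the boxes that its theorems refute. This requires no further program bits.

Suppose node $p$ lists a box on one object $x$, with ends $m$ and $m+e$, where $m\ge|p|$. Replace $\mu(x)$ by $\max(\mu(x),2^{-m})$, and freeze $p$ until a program for $x$ shorter than $m$ bits is found.

At any moment each nonzero value $\mu(x)$ equals $2^{-m}$ for one of these requests. If the corresponding freeze has ended, then $\mu(x)<2^{-H(x)}$. If not, then $\mu(x)\le2^{-|p|}$ for a frozen node $p$, and different objects of this kind have different nodes. Hence $\|\mu\|\le2$. By the coding theorem every request satisfies
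\[
 H(x)\le m+2\log e+O(1)\le m+e
\]
once $e$ is fixed large enough.

Along a sound $N$-bit program, $(*)$ now shows that every request has $H(x)<m$, so every freeze ends. Therefore every box that the system refutes is eventually listed, at a node of length at most $N$. It follows that if the system excludes all of $m,\ldots,m+e$ and $m\ge N$, then $H(x)<m$. Take $c\ge e$. \qed

\chap{The Zeros of $\Omega$}

We now prove Theorem 4. Let $\Omega^{(s)}$ be a computable nondecreasing sequence of nonnegative dyadic rationals with limit $\Omega$, each written in binary with a tail of zeros. Say that a run {\it excludes\/} the string $\tau1$ when it displays ``if $\Omega$ begins with $\tau$, then the next bit is 0.''

Fix $e\ge1$. A run that has read $p$ by time $s$ {\it selects\/} a string $\sigma$ at that time if
\begin{itemize}
\item $\sigma$ is an initial segment of $\Omega^{(s)}$;
\item no prefix of $\sigma$, including $\sigma$ itself, has been excluded so far;
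\item for at least $|p|+e$ prefixes $\tau0$ of $\sigma$, the string $\tau1$ has been excluded.
\end{itemize}
Call the prefixes in the last condition {\it marked.} Let $V_e$ be the set of infinite sequences that extend a string selected by some run, sound or not. These are uniformly enumerable open sets. We show that $V_e$ has measure at most $2^{-e}$.

Let $S$ be the set of selected strings that have no selected proper prefix. It is prefix-free, and the measure of $V_e$ is $\sum_{\sigma\in S}2^{-|\sigma|}$. For each $\sigma\in S$ fix one selection of it, at time $s_\sigma$ with $p_\sigma$ read. For an infinite tape $\omega$, let $S_\omega$ consist of those $\sigma\in S$ for which $p_\sigma$ is a prefix of $\omega$. All their chosen selections occur in the run on $\omega$.

Let $\tau0$ be a marked prefix of some $\sigma\in S_\omega$. Then no $\sigma'\in S_\omega$ extends $\tau1$. For if $s_{\sigma'}\ge s_\sigma$, the string $\tau1$ was already excluded when $\sigma'$ was selected. And if $s_{\sigma'}<s_\sigma$, we would have
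\[
 \Omega^{(s_{\sigma'})}\ge0.\tau1>\Omega^{(s_\sigma)},
\]
although the approximations never decrease.

Walk down the tree of prefixes of strings in $S_\omega$, tossing a fair coin only where both children are present. No toss is needed to enter a marked prefix. So the walk reaches $\sigma\in S_\omega$ with probability at least $2^{-|\sigma|+|p_\sigma|+e}$. These events are disjoint, and hence
\[
 \sum_{\sigma\in S_\omega}2^{-|\sigma|+|p_\sigma|+e}\le1 .
\]
Average over a random tape $\omega$. Since $\sigma\in S_\omega$ has probability $2^{-|p_\sigma|}$, we get $\sum_{\sigma\in S}2^{-|\sigma|}\le2^{-e}$.

By the randomness of $\Omega$, we can fix $e$ with $\Omega\notin V_e$. Suppose a sound $N$-bit system proves the stated assertion for $N+e$ initial segments $\tau$ of $\Omega$. Let $\sigma$ be an initial segment of $\Omega$ longer than all of them. By soundness each such $\tau0$ is a prefix of $\sigma$, and no prefix of $\sigma$ is ever excluded. Since $\Omega$ is irrational, $\sigma$ is an initial segment of $\Omega^{(s)}$ for all large $s$. So the run of this system selects $\sigma$, and $\Omega\in V_e$. This is a contradiction. \qed

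\chap{The Errors Are Necessary}

We now prove Theorem 5.

For (a), take any object $x$. From a minimal program for $x$ we can compute both $x$ and the number $m=H(x)$. So the sound system whose only theorem is ``$H(x)=m$'' has a program of $N=m+O(1)$ bits. The only value satisfying this claim is $m$, whereas $H(x\mid x)=O(1)$. With oracle $x$ the upper error is therefore at least $N-O(1)$.

For (b), let $z$ be a $j$-bit string. Let $Y(z,s)$ be the set of $j$-bit strings that are not produced within $s$ steps by any program of fewer than $j$ bits with oracle $z$. This set can be computed from $z$ and $s$. It is nonempty by counting, and it shrinks as $s$ grows. For large $s$ it consists of exactly the $j$-bit strings $y$ with $H(y\mid z)\ge j$.

A program that produces $z$ in $s'$ steps also determines the first element of $Y(z,s')$. So the complexity of that element is at most the size of the program plus a constant $c_1$. Whenever no program of at most $m$ bits produces $z$ within $s$ steps, let $T_1$ display the following claim about the $j$-bit strings:
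\[
 H(z)>m,\quad\mbox{or}\quad H(y)\le m+c_1\mbox{ for some }y\in Y(z,s).
\]
This is true. For if $H(z)\le m$, then a minimal program for $z$ takes some time $s'>s$, and $Y(z,s')\subseteq Y(z,s)$. So $T_1$ is sound.

Let $c_2$ bound $H(z\mid z)$ for all $z$, and take $c\ge c_1+c_2$. Given $u$ and $j>u+c$, put $m=u+c_2$. Choose a $j$-bit string $z$ with $H(z)\ge j>m$, and take $s$ so large that $Y(z,s)$ has its final value. Then $T_1$ proves the claim above.

Suppose $v$ satisfies this claim and $v(y)\le H(y\mid z)+u$ for all $y$. Then $v(z)\le m$. So some $y$ with $H(y\mid z)\ge j$ has
\[
 v(y)\le m+c_1\le u+c\le H(y\mid z)-(j-u-c).
\]
This proves (b). \qed

\section*{Questions for Future Research}

\begin{itemize}
\item Can the lower error in Theorem 1 be made $(1+o(1))\log k+O(1)$ for all oracles, with no dependence on $N$?
\item Is there a similar criterion for claims that quantify over objects, such as the assertion that the mutual information of $x$ and $y$ can be extracted as a third object?
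\item How small can $c$ be made by programming these constructions in Chaitin's LISP?
\end{itemize}

\end{document}
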